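\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{On the dimension threshold for product sets in $\mathrm{SU}(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how large the Hausdorff dimensions of $A,B\subset\mathrm{SU}(2)$ must be to force $AB$ to have positive Haar measure. Cosets of a torus show that dimension $2$ is needed, and the quasirandomness argument of Gowers and de Saxc\'e shows that dimension above $5/2$ is enough. We prove that neither number is the threshold, which lies between $7/3$ and $12/5$. Its exact value remains open. We also show that $AAA$ has nonempty interior when $\hdim A>21/8$, where quasirandomness gives $8/3$. The lower bound comes from an approximate subgroup made of thin plates along a torus, and the upper bounds from a fractal restriction estimate on the three-sphere.
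\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{Introduction}

Let $G=\mathrm{SU}(2)$, viewed as the round three-sphere, with Haar probability measure $m$. For $A,B\subset G$ write $AB=\{gh:g\in A,h\in B\}$. In $\R^3$ or in a torus, two sets of full Hausdorff dimension can have a null sumset. Non-commutativity prevents this in $G$, and one is led to look for the critical exponent
\[
s_*=\inf\{s: m(AB)>0\text{ for all Borel }A,B\subset G\text{ with }\hdim A,\hdim B>s\}.
\]

The evident obstruction comes from the diagonal torus $T$. If $E\subset G/T\cong S^2$ has Hausdorff and box dimension $s$, its preimage $A\subset G$ has dimension $1+s$, and $\hdim(AA^{-1})\le 1+2s$. Hence $s_*\ge2$. For the same $A$, the set $A^{-1}A$ is the union of the double cosets of $T$ indexed by the distances between points of $E$. Thus the problem contains K.~Falconer's distance problem \cite{Falconer85} on $S^2$, and the value $2$ corresponds to Falconer's critical dimension $1$. In the Euclidean plane that critical dimension is now known to be correct \cite{OpenAI,BIY}. This makes $s_*=2$ a natural guess.

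In the other direction, W.~T.~Gowers \cite{Gowers} observed that large subsets of a finite group have very large products when the group has no small nontrivial representations; see also \cite{NP}. N.~de Saxc\'e \cite{Saxce13} applied the same principle to sets of large Hausdorff dimension in compact semisimple groups; see also \cite[\S5]{LV}. In $\mathrm{SU}(2)$ the argument, recalled in \S\ref{ss:fourier}, shows that $m(AB)>0$ if $\hdim A+\hdim B>5$, and that $AAA$ has interior points if $\hdim A>8/3$. So $s_*\le5/2$. In $\mathrm{SL}_2(\R)$ the number $5/2$ cannot be lowered, as one sees by replacing $T$ with the upper triangular subgroup in the example above.

The sum-product methods of J.~Bourgain and A.~Gamburd \cite{BG08}, E.~Lindenstrauss and de Saxc\'e \cite{LS}, and de Saxc\'e \cite{Saxce17} apply to much smaller sets, but they use many factors and give no explicit threshold for two. We know of no bounds in the literature better than $2\le s_*\le 5/2$.

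\subsection{Main results}

We improve both bounds, and so rule out both classical candidates for $s_*$.

\begin{theorem}\label{thm:simple}
$7/3\le s_*\le 12/5$.
\end{theorem}

We stress that we do not determine $s_*$. The interval containing it shrinks from length $1/2$ to length $1/15$. Each inequality is a case of a statement about the dimension of $AB$.

\begin{theorem}\label{thm:main}
Let $A,B\subset G$ be nonempty Borel sets of Hausdorff dimensions $a$ and $b$. Then
\[
\hdim(AB)\ge\min\Big(b+\frac{2a}{3}-1,\,3\Big),
\]
and $m(AB)>0$ if $2a+3b>12$. The roles of $a$ and $b$ may be exchanged.
\end{theorem}

\begin{theorem}\label{thm:example}
Let $1\le a\le b$ and $2\le b<3$. There are compact sets $A,B\subset G$ with $\hdim A\ge a$, $\hdim B\ge b$ and
\[
\hdim(AB)\le b+\frac{a-1}{2}.
\]
In particular $m(AB)=0$ if $a+2b<7$. When $a=b$ one can take $B=A^{-1}$.
\end{theorem}

Theorem \ref{thm:simple} follows on taking $a=b$. Quasirandomness gives the lower bound $\min(a+b-2,3)$, and cosets of $T$ suggest $\min(a+b-1,3)$. Theorem \ref{thm:example} shows that the latter is false: for instance, there is a set $A$ of dimension at least $2$ with $\hdim(AA^{-1})\le5/2$.

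For three factors we obtain interior points.

\begin{theorem}\label{thm:triple}
If $A_1,A_2,A_3\subset G$ are Borel sets of Hausdorff dimensions $a_1,a_2,a_3$ and $2a_1+3a_2+3a_3>21$, then $A_1A_2A_3$ has nonempty interior. In particular, $AAA$ has nonempty interior if $\hdim A>21/8$.
\end{theorem}

All these statements pass to $\mathrm{SO}(3)$ through the double cover.

\subsection{Strategy of proof}

The quasirandomness argument bounds one Fourier coefficient of a measure by the sum of all the coefficients of comparable frequency. To do better, one must show that a fractal measure on $S^3$ cannot concentrate on a single eigenspace of the Laplacian. In Euclidean space this is the problem of the decay of spherical averages. We need the counterpart on $S^3$ of the bound that X.~Du and R.~Zhang \cite{DZ} proved in $\R^3$.

Restrictions of eigenfunctions to fractal measures are studied in \cite{EP}, and on surfaces in \cite{GMX}. We did not find the three-dimensional estimate we need, so we prove it in full. The scheme of the proof and the exponent are due to Du and Zhang, who build on the broad-narrow method of \cite{BG11}. The rescaling of variable coefficient phases follows \cite{GHI}. In place of pigeonholing we apply H\"older's inequality to the measure, in the spirit of \cite{CIW}.

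For Theorem \ref{thm:example} we use a set $H$ formed by equally spaced $\delta^{1/2}\times\delta^{1/2}\times\delta$ plates orthogonal to $T$. Sets of this shape are familiar from T.~Wolff's examples for circular averages \cite{Wolff}, and as the train tracks of \cite{KT,GIOW}. For distances they obstruct certain estimates without giving counterexamples. What is different here is that $H$ is an approximate subgroup. If $A$ is a union of left translates of $H$, and $B$ of right translates, then the two copies of $H$ merge in $AB$.

\subsection{Structure of the paper}

Section \ref{sec:notation} fixes notation, and Section \ref{sec:prelim} collects the tools we quote. Section \ref{sec:weighted} proves the weighted estimate, from which Theorems \ref{thm:main} and \ref{thm:triple} are deduced in Section \ref{sec:proofs}. Section \ref{sec:sharp}, which can be read independently, proves Theorem \ref{thm:example} and discusses the remaining gap.

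\section{Notation}\label{sec:notation}

The symbols $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le CY$, and $X\approx Y$ means that both $X\lesssim Y$ and $Y\lesssim X$. The constants may depend on the measures, phases and exponents under discussion, including $\e$, but never on a scale or a frequency.

A finite nonzero measure $\mu$ is \emph{$a$-Frostman} if $\mu(B(x,r))\lesssim r^a$ for all balls. By Frostman's lemma, a Borel set of dimension greater than $a$ contains the support of such a probability measure.

The distance $d$ on $G$ is bi-invariant. For $n\ge1$, let $\pi_n$ be the irreducible unitary representation of dimension $n$. Its character is $\chi_n(g)=\sin(ns)/\sin s$, where $s=d(g,1)$, and $s$ has density $\frac2\pi\sin^2s$ under $m$. Let $E_n$ be the span of the matrix coefficients of $\pi_n$, and $P_n$ the orthogonal projection onto $E_n$. Put $\wh\mu(n)=\int\pi_n\,d\mu$. Then
\[
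\wh{\mu*\nu}(n)=\wh\mu(n)\wh\nu(n),\qquad P_n\mu(g)=n\tr\big(\wh\mu(n)\pi_n(g)^{-1}\big),\qquad \|P_n\mu\|_2^2=n\|\wh\mu(n)\|_{\HS}^2 .
\]
Convolution with a central function $k$ acts on $E_n$ as the scalar $\frac1n\int k\chi_n\,dm$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Fourier coefficients and dimension}\label{ss:fourier}

\begin{lemma}\label{lem:energy}
Let $\mu$ be a probability measure on $G$ and let $0<a\le3$. Consider the bound
\begin{equation}\label{eq:energy}
\sum_{n\le N}\|P_n\mu\|_2^2\lesssim N^{3-a}\qquad(N\ge1).
\end{equation}
If $\mu$ is $a$-Frostman, then \eqref{eq:energy} holds. If \eqref{eq:energy} holds, then $\hdim(\supp\mu)\ge a$.
\end{lemma}

\begin{proof}
Let $k_r$ be the normalized indicator of $B(1,r)$. It acts on $E_n$ as a scalar which is at least $1/2$ when $nr$ is small, and is always $O(\min(1,(nr)^{-2}))$. If $\mu$ is $a$-Frostman, then $\|\mu*k_r\|_2^2\le\|\mu*k_r\|_\infty\lesssim r^{a-3}$, and \eqref{eq:energy} follows with $r\approx1/N$. Conversely, \eqref{eq:energy} gives $\|\mu*k_r\|_2^2\lesssim r^{a-3}$. Therefore $(\mu\times\mu)\{d(g,h)\le r\}\lesssim r^a$, and $\mu$ has finite $a'$-energy for all $a'<a$.
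\end{proof}

Keeping a single term in \eqref{eq:energy} gives $\|\wh\mu(n)\|_{\HS}^2\lesssim n^{2-a}$. This is the quasirandomness bound. Used in place of \eqref{eq:decay} in Section \ref{sec:proofs}, it yields the numbers $5/2$ and $8/3$.

\subsection{Two theorems from restriction theory}

The first is a case of the variable coefficient multilinear estimate of J.~Bennett, A.~Carbery and T.~Tao \cite[Theorem 6.2]{BCT}. For $y\in\R^3$, let $\hat y_i\in\R^2$ be $y$ with its $i$-th coordinate removed.

\begin{theorem}\label{thm:BCT}
Let $\Phi_i(y,\zeta)$, $i=1,2,3$, be smooth real functions on $\{|y|\le2,|\zeta|\le2\}\subset\R^3\times\R^2$, sufficiently close in $C^2$ to $\hat y_i\cdot\zeta$. Then for $R\ge1$ and $\e>0$,
\[
\int_{|y|\le1}\prod_{i=1}^3\Big|\int_{|\zeta|\le1}e^{iR\Phi_i(y,\zeta)}g_i(\zeta)\,d\zeta\Big|\,dy\lesssim R^{-3+\e}\prod_{i=1}^3\|g_i\|_2 .
\]
The constant depends only on $\e$ and on bounds for the derivatives of the $\Phi_i$.
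\end{theorem}

The second is the decoupling theorem of Bourgain and C.~Demeter \cite{BD} for plane curves, in a standard equivalent form.

\begin{theorem}\label{thm:BD}
Consider a plane arc of length $O(1)$, with bounded derivatives and curvature $\approx1$. Take points on it, with $O(1)$ of them in each disc of radius $1/K$. Center at the $i$-th point a rectangle $R_i$ with sides $O(K^{-1})$ along the tangent and $O(K^{-2})$ along the normal. If $h_i\in L^6(\R^2)$ has Fourier support in $R_i$, then
\[
\Big\|\sum_ih_i\Big\|_6^2\lesssim K^\e\sum_i\|h_i\|_6^2\qquad(\e>0).
\]
\end{theorem}

\section{A weighted estimate for oscillatory integrals}\label{sec:weighted}

Let $\phi(z,\omega)$ be a smooth real function near the origin, where $z=(x,t)\in\R^2\times\R$ and $\omega\in\R^2$. We assume that $\det\partial_x\partial_\omega\phi\ne0$, and that each surface $\omega\mapsto\partial_z\phi(z,\omega)$ has positive Gaussian curvature. Put
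\[
\mathcal Tf(z)=\int e^{i\lambda\phi(z,\omega)}f(\omega)\,d\omega .
\]

\begin{prop}\label{prop:weighted}
There are neighborhoods $U\subset\R^3$ and $\Omega\subset\R^2$ of the origin with the following property. If $0<a\le3$, $\mu$ is an $a$-Frostman measure on $U$, and $f$ is supported in $\Omega$, then for all $\e>0$ and $\lambda\ge1$,
\[
\int|\mathcal Tf|^2\,d\mu\lesssim\lambda^{-2a/3+\e}\|f\|_2^2 .
\]
The neighborhoods and the constant are uniform over compact families of such phases.
\end{prop}

We choose balls $U,\Omega$ so small that the hypotheses hold uniformly on $10U\times10\Omega$, and that each map $z\mapsto(\partial_\omega\phi(z,\omega),t)$ is a bi-Lipschitz diffeomorphism of $10U$ onto its image.

Fix $\e\in(0,1/10)$, let $\lambda$ be large, and let $K\approx\lambda^\e$ be a power of $2$. In an expression $K^C$, the exponent $C$ is an absolute constant, which may change from line to line. An error is \emph{negligible} if it is $O(\lambda^{-100})$ times the $L^2$ norm of the function involved. Since $K$ is a fixed power of $\lambda$, any factor that is $O_M(K^{-M})$ for every $M$ produces a negligible error. Such errors do not affect the sums below, which run over $O(\lambda^3)$ boxes, and we omit them.

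\subsection{Rescaling}

Let $J$ be the largest integer with $\lambda K^{-2J}\ge K^7$. Note that $J\lesssim1$. A \emph{square of level $j$}, for $1\le j\le J$, is a dyadic square $\tau$ of side $\theta=K^{-j}$ that meets $\Omega$. Let $\omega_\tau$ be its center, and set
\[
\Lambda=\lambda\theta^2\ge K^7,\qquad \rho=K^2/\Lambda,\qquad \Psi_\tau(z)=\big(\theta^{-1}\partial_\omega\phi(z,\omega_\tau),\,t\big).
\]
We write $p=(y,t)=\Psi_\tau(z)$, so that $dz\approx\theta^2dp$. The preimage of a cube of side $r\lesssim1$ is covered by $O(1/\theta)$ balls of radius $\theta r$. Hence
\begin{equation}\label{eq:mass}
\mu\big(\Psi_\tau^{-1}(\text{cube of side }r)\big)\lesssim\theta^{a-1}r^a .
\end{equation}

Define
\[
\phi_\tau(p,\xi)=\theta^{-2}\big[\phi(z,\omega_\tau+\theta\xi)-\phi(z,\omega_\tau)\big],\qquad \mathcal T_\tau g(p)=\int e^{i\Lambda\phi_\tau(p,\xi)}g(\xi)\,d\xi .
\]
If $f$ is supported in $\tau$, then $g(\xi)=\theta f(\omega_\tau+\theta\xi)$ is supported in $I=[-\frac12,\frac12]^2$, and
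\begin{equation}\label{eq:rescale}
\|g\|_2=\|f\|_2,\qquad|\mathcal Tf(z)|=\theta|\mathcal T_\tau g(p)| .
\end{equation}

Let $\Gamma(u,t)$ be the inverse of $z\mapsto(\partial_\omega\phi(z,\omega_\tau),t)$, and let $Q(u,t)=\partial_\omega^2\phi(\Gamma(u,t),\omega_\tau)$. By Taylor's formula,
\[
\phi_\tau(p,\xi)=y\cdot\xi+\tfrac12\langle Q(\theta y,t)\xi,\xi\rangle+\theta\,\mathcal E(\theta y,t,\xi)\qquad(|\xi|\le10),
\]
where all derivatives of $Q$ and $\mathcal E$ are bounded uniformly in $\tau$. Differentiating $\partial_\omega\phi(\Gamma(u,t),\omega_\tau)=u$ in $t$ shows that $\partial_t\Gamma$ is normal at $\omega_\tau$ to the surface $\omega\mapsto\partial_z\phi$. So $\partial_tQ$ is the second fundamental form of that surface multiplied by $\pm|\partial_t\Gamma|$, and it is uniformly definite. We conclude that:
\begin{enumerate}
\item[(P1)] all derivatives of $\phi_\tau(p,\xi)-y\cdot\xi$ are bounded;
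\item[(P2)] the surface $\Sigma_p$ parametrized by $\xi\mapsto\partial_p\phi_\tau(p,\xi)$ is an $O(\theta)$ perturbation, in every $C^N$ norm, of the elliptic paraboloid $(\xi,\frac12\langle\partial_tQ\,\xi,\xi\rangle)$.
\end{enumerate}
Let $\mathbf n(p,\xi)$ be the upward unit normal of $\Sigma_p$. By (P2), $\xi\mapsto\mathbf n(p,\xi)$ is uniformly bi-Lipschitz, with values in a fixed compact part of the open upper hemisphere.

Tile $p$-space by cubes $q$ of side $\rho$. A \emph{$\tau$-box} is a set $B=B_q=\Psi_\tau^{-1}(q)$, and $cB$ denotes $\Psi_\tau^{-1}(cq)$, where $cq$ is the concentric dilate. We keep only the cubes with $\mu(3B_q)>0$. The quantity we estimate is
\[
S_\tau(f)=\sum_{B}\mu(3B)^{2/3}\,\|\mathcal Tf\|_{L^6(B)}^2,
\]
the sum being over the $\tau$-boxes. Let $A_j$ be the least constant such that $S_\tau(f)\le A_j\|f\|_2^2$ for all $\tau$ of level $j$ and all $f$ supported in $\tau$. By \eqref{eq:rescale},
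\begin{equation}\label{eq:norms}
\|\mathcal Tf\|_{L^6(B_q)}^2\approx\theta^{8/3}\|\mathcal T_\tau g\|_{L^6(q)}^2\le\theta^{8/3}\rho\,\sup_q|\mathcal T_\tau g|^2 .
\end{equation}

\subsection{Estimates for one square}

Fix $\tau$. Divide $I$ into $K^2$ squares $\sigma$ of side $1/K$, and put $g_\sigma=g1_\sigma$. For $v\in\Z^2$, \emph{column $v$} consists of the cubes $q$ whose center has $y\in v+[0,1)^2$. Write $e_k(\xi)=e^{ik\cdot\xi}$ and $c_k=(1+|k|/K^2)^{-3}$ for $k\in\Z^2$, so that $\sum_kc_k\lesssim K^4$.

\begin{lemma}\label{lem:local}
\textup{(i)} If $g$ is supported in $I$, then for every cube $q$ and every $p'\in q$,
\[
\sup_q|\mathcal T_\tau g|\lesssim\sum_kc_k|\mathcal T_\tau(e_kg)(p')| .
\]
\textup{(ii)} If $g$ is supported in $\sigma$, there are functions $g_v$ supported in $2\sigma$, with $\sum_v\|g_v\|_2^2\lesssim\|g\|_2^2$, such that $\mathcal T_\tau g-\mathcal T_\tau g_v$ is negligible on column $v$.
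\end{lemma}

\begin{proof}
(i) Let $\psi$ be a bump function equal to $1$ on $I$ and supported in $2I$. For $p\in q$, the derivatives of order $l$ of $\psi(\xi)e^{i\Lambda(\phi_\tau(p,\xi)-\phi_\tau(p',\xi))}$ are $O(K^{2l})$, by (P1). Its Fourier coefficients on $[-\pi,\pi]^2$ are therefore $O(c_k)$. Insert the Fourier series into $\mathcal T_\tau g(p)$.

(ii) Let $\psi_\sigma$ be a bump function adapted to $2\sigma$ and equal to $1$ on $\sigma$. Write $g=\psi_\sigma\sum_k\wh g(k)e_k$, and define $g_v$ by keeping the terms with $|k+\Lambda v|\le C_0\Lambda$. Each $k$ is kept for $O(1)$ values of $v$. If $C_0$ is large and $k$ is not kept, then on column $v$ the phase $\Lambda\phi_\tau+k\cdot\xi$ has $\xi$-gradient at least $|k+\Lambda v|/2$, and its higher derivatives are $O(\Lambda)$. Integration by parts bounds $\mathcal T_\tau(\psi_\sigma e_k)$ by $O_M((K/|k+\Lambda v|)^M)$. Since $\Lambda\ge K^7$, these terms have a negligible sum.
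\end{proof}

We call a triple $\sigma_1,\sigma_2,\sigma_3$ \emph{transversal on $q$} if
\[
|\det(\mathbf n(p,\xi_1),\mathbf n(p,\xi_2),\mathbf n(p,\xi_3))|\ge K^{-2}\qquad\text{for all }p\in q,\ \xi_i\in2\sigma_i .
\]

\begin{lemma}\label{lem:broad}
Let $\mathcal Z$ be the family of cubes on which a given triple is transversal. If $g$ is supported in $I$, then
\[
\theta^{8/3}\rho\sum_{q\in\mathcal Z}\mu(3B_q)^{2/3}\prod_{i=1}^3\sup_q|\mathcal T_\tau g_{\sigma_i}|^{2/3}\lesssim K^C\lambda^{-1-a/3}\|g\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal Z_v$ be the part of $\mathcal Z$ in column $v$, and $Z_v$ its union. We first show that, for $h_i$ supported in $2\sigma_i$,
\begin{equation}\label{eq:trilinear}
\int_{Z_v}\prod_i|\mathcal T_\tau h_i|\,dp\lesssim K^C\Lambda^{-3}\prod_i\|h_i\|_2 .
\end{equation}
Put $\kappa=K^{-5}$. At the cost of a factor $K^C$, we may integrate over a ball of radius $\kappa^2$ about a point $p_0\in Z_v$, and assume that $h_i$ is supported in a disc of radius $\kappa^2$ about a point $\xi_i\in2\sigma_i$.

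Let $L$ be the matrix with columns $\mathbf n(p_0,\xi_i)$, so that $\|L\|\lesssim1$ and $\|L^{-1}\|\lesssim K^2$. The bilinear form $(w,\zeta)\mapsto\partial_p\partial_\xi\phi_\tau(p_0,\xi_i)[Lw,\zeta]$ does not involve $w_i$. Hence it equals $\hat w_i\cdot M_i^{-1}\zeta$ for a matrix $M_i$ with $\|M_i^{-1}\|\lesssim1$ and $\|M_i\|\lesssim K^2$.

Substitute $p=p_0+\kappa Lw$ and $\xi=\xi_i+\kappa M_i\zeta$. The ball and the discs are then contained in $\{|w|\le1\}$ and $\{|\zeta|\le1\}$. After discarding terms that depend on $w$ alone or on $\zeta$ alone, the phase of the $i$-th operator is $\Lambda\kappa^2\Phi_i$, where
\[
\Phi_i(w,\zeta)=\int_0^1\!\!\int_0^1\partial_p\partial_\xi\phi_\tau(p_0+s\kappa Lw,\,\xi_i+s'\kappa M_i\zeta)[Lw,M_i\zeta]\,ds\,ds' .
\]
By (P1), $\Phi_i=\hat w_i\cdot\zeta+O(\kappa K^4)$ in every $C^N$ norm. The Jacobians and their inverses are at most $K^C$, and $\Lambda^\e\lesssim K$. So Theorem \ref{thm:BCT} gives \eqref{eq:trilinear} if $\Lambda\kappa^2\ge1$. Otherwise $\Lambda\le K^{10}$, and \eqref{eq:trilinear} is trivial.

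Now apply Lemma \ref{lem:local}(i) to the three functions $g_{\sigma_i}$ with the same $p'$, average over $p'\in q$, and sum over $q\in\mathcal Z_v$. Lemma \ref{lem:local}(ii) and \eqref{eq:trilinear} give
\[
\sum_{q\in\mathcal Z_v}\prod_i\sup_q|\mathcal T_\tau g_{\sigma_i}|\lesssim K^C\prod_iG_{i,v},\qquad\text{where }G_{i,v}=\sum_kc_k\|(e_kg_{\sigma_i})_v\|_2 .
\]
Moreover $\sum_vG_{i,v}^2\lesssim K^C\|g\|_2^2$. By \eqref{eq:mass}, applied to a single cube and to a whole column,
\[
\sum_{q\in\mathcal Z_v}\mu(3B_q)^2\lesssim\theta^{a-1}\rho^a\cdot\theta^{a-1}.
\]
We use H\"older's inequality first in $q$, with exponents $3$ and $3/2$, and then in $v$. The left-hand side in the lemma is at most a constant times
\[
K^C\theta^{8/3}\rho\,(\theta^{2a-2}\rho^a)^{1/3}\sum_v\prod_iG_{i,v}^{2/3}\lesssim K^C(\theta^2\rho)^{1+a/3}\|g\|_2^2 .
\]
Since $\theta^2\rho=K^2/\lambda$, the lemma follows.
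\end{proof}

Write $p_q$ and $\xi_\sigma$ for the centers of $q$ and $\sigma$, and put $q^*=K^\e q$.

\begin{lemma}\label{lem:narrow}
Let $V\subset\R^3$ be a two-dimensional subspace, and let $\mathcal N$ be a family of squares $\sigma$ for which $\mathbf n(p_q,\xi_\sigma)$ is within $O(1/K)$ of $V$. Then, up to a negligible error,
\[
\Big\|\sum_{\sigma\in\mathcal N}\mathcal T_\tau g_\sigma\Big\|_{L^6(q)}^2\lesssim K^\e\sum_{\sigma\in\mathcal N}\|\mathcal T_\tau g_\sigma\|_{L^6(q^*)}^2 .
\]
\end{lemma}

\begin{proof}
Put $p=p_q+w/\Lambda$ with $|w|\le K^3$, and write
\[
\Lambda\phi_\tau(p,\xi)=\Lambda\phi_\tau(p_q,\xi)+w\cdot\partial_p\phi_\tau(p_q,\xi)+R(w,\xi).
\]
Then $|\partial_wR|\lesssim K^{-4}$, and $|\partial_w^\alpha R|\lesssim\Lambda^{1-|\alpha|}$ for $|\alpha|\ge2$. Thus $|\partial_w^\alpha e^{iR}|\lesssim K^{-7|\alpha|/2}$. The Taylor polynomial of $e^{iR}$ in $w$, of degree $M$, therefore approximates it to within $O_M(K^{-M/2})$.

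Taking $M$ large, we may replace $\mathcal T_\tau g_\sigma$ on $\{|w|\le K^3\}$ by a function $h_\sigma(w)$, defined on all of $\R^3$, whose Fourier transform is supported on the cap of $\Sigma_{p_q}$ over $\sigma$. It satisfies $|h_\sigma(w)|\lesssim(1+|w|)^M\|g_\sigma\|_2$. Let $\chi$ be a Schwartz function with compact Fourier support and $|\chi|\ge1$ on $[-1,1]^3$. Then $\tilde h_\sigma(w)=\chi(w/K^2)h_\sigma(w)$ has Fourier support in the $O(K^{-2})$-neighborhood of that cap.

Let $\mathbf e$ be a unit normal to $V$. By (P2), the set of $\xi$ with $\mathbf n(p_q,\xi)\in V$ is a small perturbation of a line segment, and it passes within $O(1/K)$ of each $\sigma\in\mathcal N$. Let $\gamma$ be the corresponding curve in $\Sigma_{p_q}$. Along $\gamma$ the vector $\mathbf e$ is tangent to the surface, and $\mathrm{II}(\gamma',\mathbf e)=0$. Since the second fundamental form $\mathrm{II}$ is uniformly definite, the angle between $\gamma'$ and $\pm\mathbf e$ is bounded below.

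It follows that the orthogonal projection of $\gamma$ to $V$ has speed $\approx|\gamma'|$. Its normal is $\mathbf n$, which turns at a rate $\approx|\gamma'|$, so its curvature is $\approx1$. The Fourier support of $\tilde h_\sigma$ lies within $O(K^{-1})$ of a point of $\gamma$, and within $O(K^{-2})$ of the tangent plane at that point. This plane is parallel to $\mathbf e$. The supports therefore project to rectangles as in Theorem \ref{thm:BD}.

Applying that theorem on each plane parallel to $V$, and then Minkowski's inequality, we get
\[
\Big\|\sum_{\mathcal N}\tilde h_\sigma\Big\|_{L^6(\R^3)}^2\lesssim K^\e\sum_{\mathcal N}\|\tilde h_\sigma\|_{L^6(\R^3)}^2 .
\]
The region $|w|\ge K^{2+\e}/2$ contributes negligibly, by the decay of $\chi$. Returning to the variable $p$ completes the proof.
\end{proof}

\subsection{The recursion}

\begin{lemma}\label{lem:recursion}
We have $A_J\lesssim K^C\lambda^{-1-a/3}$, and for $j<J$,
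\[
A_j\lesssim K^{2\e}A_{j+1}+K^C\lambda^{-1-a/3}.
\]
\end{lemma}

\begin{proof}
At level $J$ we have $\Lambda<K^9$, so a column contains at most $K^C$ cubes. On column $v$, Lemma \ref{lem:local}(ii) gives $|\mathcal T_\tau g|\lesssim\sum_\sigma\|(g_\sigma)_v\|_2$. By \eqref{eq:mass} and \eqref{eq:norms},
\[
S_\tau(f)\lesssim K^C\theta^{8/3+2(a-1)/3}\|f\|_2^2\lesssim K^C\lambda^{-1-a/3}\|f\|_2^2 .
\]

Now let $j<J$ and fix a cube $q$. Put $D_q=\max_\sigma\|\mathcal T_\tau g_\sigma\|_{L^6(q)}$, and call $\sigma$ \emph{significant} if $\|\mathcal T_\tau g_\sigma\|_{L^6(q)}\ge K^{-2}D_q$. Choose significant $\sigma_1,\sigma_2$ whose normals $\mathbf n(p_q,\xi_{\sigma_i})$ are at the greatest possible distance $\ell$, and let $V$ be a plane through the origin containing both normals. Let $C_1$ be a large constant. We call $q$ \emph{narrow} if all significant normals are within $C_1/K$ of $V$, and \emph{broad} otherwise.

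\emph{Broad cubes.} Here some significant $\sigma_3$ has its normal at distance more than $C_1/K$ from $V$. Then $\ell>C_1/K$, and the determinant of the three normals is $\gtrsim\ell C_1/K$ in absolute value. Moving $p$ within $q$ and $\xi_i$ within $2\sigma_i$ changes each normal by $O(1/K)$. It changes the determinant by $O(\ell/K)$, because the normals stay within $O(\ell)$ of each other. So the triple is transversal on $q$, if $C_1$ is large enough. Also
\[
\|\mathcal T_\tau g\|_{L^6(q)}\le K^2D_q\le K^4\prod_i\|\mathcal T_\tau g_{\sigma_i}\|_{L^6(q)}^{1/3}.
\]
There are at most $K^6$ triples. By \eqref{eq:norms} and Lemma \ref{lem:broad}, the broad cubes contribute $O(K^C\lambda^{-1-a/3}\|f\|_2^2)$ to $S_\tau(f)$.

\emph{Narrow cubes.} The terms that are not significant add up to a function of $L^6(q)$ norm at most $D_q$. To the others we apply Lemma \ref{lem:narrow}. The squares $\sigma$ correspond to the squares $\tau'\subset\tau$ of level $j+1$. Writing $f_{\tau'}=f1_{\tau'}$ and $B^*=K^\e B$, we see that the narrow cubes contribute
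\begin{equation}\label{eq:narrow}
\lesssim K^\e\sum_{\tau'}\sum_B\mu(3B)^{2/3}\|\mathcal Tf_{\tau'}\|_{L^6(B^*)}^2 .
\end{equation}

Fix $\tau'$. On $B^*$, the point $z$ varies by $O(K^\e\rho)$ and $\partial_\omega\phi(z,\omega_\tau)$ varies by $O(\theta K^\e\rho)$. Since $|\omega_{\tau'}-\omega_\tau|\le\theta$, the function $\partial_\omega\phi(z,\omega_{\tau'})$ also varies by $O(\theta K^\e\rho)$. Hence $\Psi_{\tau'}(B^*)$ has diameter $O(K^{1+\e}\rho)$. The cubes attached to $\tau'$ have the larger side $K^2\rho$. So whenever $B^*$ meets a $\tau'$-box $B'$, we have $3B\subset B^*\subset3B'$.

The sets $3B$ have overlap $O(1)$, and the sets $B^*$ have overlap $O(K^{3\e})$. Splitting each $B^*$ among the boxes $B'$ and applying H\"older's inequality, we bound the inner sum in \eqref{eq:narrow} by
\[
\sum_{B'}\Big(\sum_{B:\,B^*\cap B'\ne\emptyset}\mu(3B)\Big)^{2/3}\Big(\sum_B\int_{B^*\cap B'}|\mathcal Tf_{\tau'}|^6\Big)^{1/3}\lesssim K^\e S_{\tau'}(f_{\tau'}).
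\]
As $\sum_{\tau'}\|f_{\tau'}\|_2^2=\|f\|_2^2$, the expression \eqref{eq:narrow} is $O(K^{2\e}A_{j+1}\|f\|_2^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weighted}]
Since $J\lesssim1$ and $K^{2J}\le\lambda$, iterating Lemma \ref{lem:recursion} gives $A_1\lesssim K^C\lambda^{-1-a/3+\e}$. At the cost of a factor $K^C$, we may assume that $f$ is supported in one square $\tau$ of level $1$. Lemma \ref{lem:local}(i), averaged over $p'$, gives
\[
\sup_B|\mathcal Tf|^2\lesssim K^C|B|^{-1/3}\sum_kc_k\|\mathcal Tf_k\|_{L^6(B)}^2 ,
\]
where the $f_k$ are modulations of $f$ that do not depend on $B$. At level $1$ we have $\mu(B)\lesssim K^C\lambda^{-a}$ and $|B|\gtrsim\lambda^{-3}$. Therefore
\[
\int|\mathcal Tf|^2d\mu\le\sum_B\mu(B)\sup_B|\mathcal Tf|^2\lesssim K^C\lambda^{1-a/3}\sum_kc_kS_\tau(f_k)\lesssim\lambda^{-2a/3+C\e}\|f\|_2^2 .
\]
Here $C$ is absolute and $\e$ is arbitrary. The phase entered only through bounds on its derivatives and through the two nondegeneracy conditions, which gives the stated uniformity.
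\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{Decay of Fourier coefficients}

\begin{prop}\label{prop:decay}
Let $\mu$ be an $a$-Frostman probability measure on $G$, with $0<a\le3$, and let $\e>0$. Then
\begin{equation}\label{eq:eigen}
\int|F|^2\,d\mu\lesssim n^{2-2a/3+\e}\|F\|_2^2\qquad(F\in E_n),
\end{equation}
and
\begin{equation}\label{eq:decay}
\|\wh\mu(n)\|_{\HS}^2\lesssim n^{1-2a/3+\e}.
\end{equation}
\end{prop}

\begin{proof}
The space $E_n$ is finite dimensional and translation invariant. So for \eqref{eq:eigen} we may assume that $n$ is large and that $\mu$ is supported in a small ball about $1$. We use a standard reproducing formula, as in \cite[Chapter 5]{Sogge}. Let $\beta\ge0$ be a nonzero smooth function supported in $[\pi/3,2\pi/3]$. The central function $e^{ind(g,1)}\beta(d(g,1))$ acts on $E_n$ as the scalar
\[
\frac{2}{\pi n}\int_0^\pi e^{ins}\beta(s)\sin(ns)\sin s\,ds=\frac{i}{\pi n}\int_0^\pi\beta(s)\sin s\,ds+O(n^{-2}).
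\]
In polar coordinates about $1$, it follows that for $z$ near $1$,
\[
|F(z)|\lesssim n\int_{\pi/4}^{3\pi/4}\Big|\int_{S^2}e^{in\phi_s(z,\omega)}\beta(\phi_s(z,\omega))F(\exp(s\omega))\,d\omega\Big|\,ds,
\]
where $\phi_s(z,\omega)=d(z,\exp(s\omega))$.

In normal coordinates, $\partial_z\phi_s(1,\omega)=-\omega$ parametrizes the unit sphere. Cut $S^2$ into finitely many small pieces, and for each of them rotate the coordinates so that the $t$-axis points to its center. The phases $\phi_s$ then form a compact family satisfying the hypotheses of Proposition \ref{prop:weighted}. To remove the smooth amplitude $\beta(\phi_s)$, multiply it by a cutoff in $z$ and expand in a Fourier series in $z$. The coefficients are functions of $(s,\omega)$ whose suprema decay rapidly. Proposition \ref{prop:weighted} with $\lambda=n$, and Cauchy--Schwarz in $s$, now give \eqref{eq:eigen}.

Finally, take $F=P_n\mu$. Then $\|F\|_2^2=\int\overline F\,d\mu\le\|F\|_{L^2(\mu)}$, so \eqref{eq:eigen} yields $\|P_n\mu\|_2^2\lesssim n^{2-2a/3+\e}$. Dividing by $n$ gives \eqref{eq:decay}.
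\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The claim is trivial if $a\le3/2$. It is also trivial if $b=0$, because $AB$ contains a translate of $A$. Otherwise take $3/2<a'<a$ and $0<b'<b$, an $a'$-Frostman probability measure $\mu$ with support in $A$, and a $b'$-Frostman probability measure $\nu$ with support in $B$. Then $\supp(\mu*\nu)\subset AB$. Put $t=b'+2a'/3-1$. By \eqref{eq:decay} and Lemma \ref{lem:energy},
\[
\sum_{N\le n<2N}\|P_n(\mu*\nu)\|_2^2\le\sum_{N\le n<2N}\|\wh\mu(n)\|_{\HS}^2\|P_n\nu\|_2^2\lesssim N^{3-t+\e}.
\]
If $t>3$, summing over dyadic $N$ shows that $\mu*\nu\in L^2(m)$, and so $m(AB)>0$. If $t\le3$, Lemma \ref{lem:energy} gives $\hdim(AB)\ge t-\e$. Now let $a'\to a$, $b'\to b$ and $\e\to0$. To exchange $a$ and $b$, apply the result to $(AB)^{-1}=B^{-1}A^{-1}$. \qed

\subsection{Proof of Theorem \ref{thm:triple}}

The hypothesis forces all $a_i>0$. Choose $a_i'<a_i$ satisfying the same strict inequality, and $a_i'$-Frostman probability measures $\mu_i$ with support in $A_i$. Let $\nu=\mu_1*\mu_2*\mu_3$. Then
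\[
\|P_n\nu\|_\infty\le n\prod_i\|\wh{\mu_i}(n)\|_{\HS}=\|\wh{\mu_1}(n)\|_{\HS}\,\|P_n\mu_2\|_2\,\|P_n\mu_3\|_2 .
\]
By \eqref{eq:decay}, Cauchy--Schwarz and Lemma \ref{lem:energy},
\[
\sum_{N\le n<2N}\|P_n\nu\|_\infty\lesssim N^{(21-2a_1'-3a_2'-3a_3')/6+\e}.
\]
The exponent is negative for small $\e$, so $\nu$ has a continuous density. The open set where this density is positive is nonempty, and it lies in $\supp\nu\subset A_1A_2A_3$. \qed

\section{Sharpness of the results}\label{sec:sharp}

\subsection{An approximate subgroup}

Write elements of $G$ as
\[
h=\begin{pmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{pmatrix},\qquad \alpha=\sqrt{1-|\beta|^2}\,e^{i\vartheta}.
\]
Then $T=\{\beta=0\}$, and $dm$ is a constant multiple of $d\vartheta\,d\beta$, where $d\beta$ is area on the unit disc.

Fix $a,b$ as in Theorem \ref{thm:example}. For small $\delta>0$, let $q=\lceil\delta^{-(b-1)/2}\rceil$, so that $\delta\le1/q\le\delta^{1/2}$. Define
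\[
H(r)=\{h\in G:|\alpha(h)-\zeta|\le r\text{ for some }\zeta\text{ with }\zeta^q=1\},\qquad H=H(\delta).
\]
On $H(r)$ we have $|\beta|^2=1-|\alpha|^2\le2r$. Since $\alpha(h^{-1})=\overline{\alpha(h)}$ and $\alpha(hh')=\alpha\alpha'-\bar\beta\beta'$, it follows that
\begin{equation}\label{eq:group}
H^{-1}=H,\qquad HH\subset H(4\delta).
\end{equation}
The set $H(4\delta)$ consists of $q$ plates. On each of them $\alpha$ varies by $O(\delta)$ and $\beta$ by $O(\delta^{1/2})$. So it can be covered by $O(q/\delta)$ balls of radius $\delta$.

For $s\in\{a,b\}$, put $\eta=\delta^{(s-1)/4}\ge\delta^{1/2}$. Let $(g_iT)$ be a maximal $\eta$-separated subset of the sphere $G/T$. It has $O(\delta^{-(s-1)/2})$ points. Define
\[
X_s(\delta)=\bigcup_ig_iH .
\]
The same $H$ is used for both values of $s$. By \eqref{eq:group}, the set $X_a(\delta)X_b(\delta)^{-1}$ lies in $O(\delta^{-(a-1)/2-(b-1)/2})$ two-sided translates of $H(4\delta)$. Hence
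\begin{equation}\label{eq:cover}
X_a(\delta)X_b(\delta)^{-1}\text{ is covered by }O\big(\delta^{-b-(a-1)/2}\big)\text{ balls of radius }\delta .
\end{equation}

\begin{lemma}\label{lem:density}
For $s\in\{a,b\}$ there are continuous probability densities $\varphi_\delta$, supported in $X_s(\delta)$, such that $\varphi_\delta\,m\to m$ weakly as $\delta\to0$ and
\[
\int_{B(x,r)}\varphi_\delta\,dm\le C_0r^s\qquad(x\in G,\ 0<r\le\pi),
\]
with $C_0$ independent of $\delta$.
\end{lemma}

\begin{proof}
Let $u$ be a continuous probability density, bounded by $O(q^{-1}\delta^{-2})$, which gives mass $1/q$ to each of the sets
\[
\{|\beta|\le\delta^{1/2}/2,\ |\vartheta-2\pi j/q|\le\delta/2\},\qquad 0\le j<q .
\]
These sets are disjoint and contained in $H$. Let $w_i\lesssim\eta^2$ be the normalized area of the Voronoi cell of $g_iT$, and put $\varphi_\delta(g)=\sum_iw_iu(g_i^{-1}g)$. As $\delta\to0$, the measure $u\,m$ tends weakly to the Haar measure of $T$. Also $\sum_iw_i\delta_{g_iT}$ tends to normalized area on $G/T$ if $s>1$. By uniform continuity of test functions, $\varphi_\delta\,m\to m$ when $s>1$.

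For $s=1$ the lemma is obtained after one change in the construction: we take $\eta=1/\log(1/\delta)$. Then $\eta\to0$, so the same argument gives weak convergence. The estimates below use only that $\delta^{1/2}\le\eta\le\delta^{(s-1)/4}$, and \eqref{eq:cover} acquires a harmless factor $\log^2(1/\delta)$.

A ball of radius $r$ meets $O((1+r/\eta)^2)$ of the sets $g_iH$. On its intersection with one of them, the coordinates $\beta$ and $\vartheta$ of $g_i^{-1}g$ vary by $O(r)$. Therefore its mass is at most a constant times
\[
W(r)=(\eta+r)^2\Big(r+\frac1q\Big)\min\Big(1,\frac{r^2}{\delta}\Big)\min\Big(1,\frac r\delta\Big).
\]
We check that $W(r)\lesssim r^s$ in three ranges.

If $r\ge\delta^{1/2}$, then $1/q\le r$ and $\eta^2\le r^{s-1}$, so $W(r)\lesssim r^s$.

If $\delta\le r\le\delta^{1/2}$, then $W(r)\lesssim\delta^{(s-3)/2}(r^3+r^2/q)$. After division by $r^s$ both terms are monotone in $r$, so it suffices to test the endpoints. At $r=\delta^{1/2}$ the bound is $O(\delta^{s/2})$. At $r=\delta$ it is $O(\delta^{(s+b)/2})$, which is $O(\delta^s)$ because $s\le b$.

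If $r\le\delta$, then $W(r)\lesssim W(\delta)(r/\delta)^3\lesssim r^s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}

We intersect these sets along a rapidly decreasing sequence $\delta_k\to0$, as in \cite{Falconer85}. Fix $s\in\{a,b\}$, and put $f_0=1$ and $f_k=f_{k-1}\varphi_{\delta_k}$. Enlarge $C_0$ so that $m(B(x,r))\le C_0r^s$. We claim that the $\delta_k$ can be chosen so that
\begin{equation}\label{eq:induction}
\int f_k\,dm\ge\frac{1+2^{-k}}2,\qquad\int_{B(x,r)}f_k\,dm\le(2-2^{-k})\,C_0\,r^s\log\frac{10}r
\end{equation}
for all $x\in G$ and $0<r\le\pi$.

This holds for $k=0$. Suppose that it holds for $k-1$, and choose $r_k>0$ with $\log(10/r_k)\ge\|f_{k-1}\|_\infty$. For $r\le r_k$ the second inequality follows from Lemma \ref{lem:density}, whatever the value of $\delta_k$. Next, $f_{k-1}\varphi_\delta\,m\to f_{k-1}m$ weakly as $\delta\to0$. The convergence of masses is uniform over all balls, because the limit has a bounded density. So every sufficiently small $\delta_k$ gives the first inequality, and also the second one for $r\ge r_k$. This proves the claim, and we may use the same sequence for $s=a$ and $s=b$.

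Any weak limit point of $f_km$ is a nonzero measure supported on the compact set $X_s=\bigcap_kX_s(\delta_k)$. By \eqref{eq:induction} it gives mass $O(r^s\log(10/r))$ to balls of radius $r$. Hence $\hdim X_s\ge s$. Take $A=X_a$ and $B=X_b^{-1}$. Applying \eqref{eq:cover} at the scales $\delta_k$ gives $\hdim(AB)\le b+(a-1)/2$. \qed

\subsection{The remaining gap}

The example also limits Theorem \ref{thm:triple}. Let $A,B$ be compact with $m(AB)=0$, let $(p_k)$ be dense in $G$, and let $C$ be the complement of $\bigcup_k(AB)^{-1}p_k$. Then $C$ has full measure and $ABC$ contains no $p_k$. So the threshold for a product of three possibly different sets to have interior points lies between $7/3$ and $21/8$.

The proof of Theorem \ref{thm:main} needs only the operator norm of $\wh\mu(n)$, whereas \eqref{eq:decay} controls the larger Hilbert--Schmidt norm. If $a$-Frostman measures satisfied $\|\wh\mu(n)\|_{\mathrm{op}}\lesssim n^{-(a-1)/4+\e}$, the same proof would give $m(AB)>0$ whenever $a+2b>7$, and hence $s_*=7/3$. We have not proved such a bound, and we leave open whether $s_*=7/3$.

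\begin{thebibliography}{99}

\bibitem{BCT} J.~Bennett, A.~Carbery and T.~Tao, \emph{On the multilinear restriction and Kakeya conjectures}, Acta Math. 196 (2006).

\bibitem{BD} J.~Bourgain and C.~Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015).

\bibitem{BG08} J.~Bourgain and A.~Gamburd, \emph{On the spectral gap for finitely-generated subgroups of $\mathrm{SU}(2)$}, Invent. Math. 171 (2008).

\bibitem{BG11} J.~Bourgain and L.~Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011).

\bibitem{BIY} W.~Burstein, A.~Iosevich and A.~Yavicoli, \emph{Falconer's conjecture through descent and chaining}, arXiv:2611.14867.

\bibitem{CIW} A.~Carbery, M.~Iliopoulou and H.~Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. 40 (2024).

\bibitem{DZ} X.~Du and R.~Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. 189 (2019).

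\bibitem{EP} S.~Eswarathasan and M.~Pramanik, \emph{Restriction of Laplace--Beltrami eigenfunctions to arbitrary sets on manifolds}, arXiv:1901.07018.

\bibitem{Falconer85} K.~J.~Falconer, \emph{On the Hausdorff dimensions of distance sets}, Mathematika 32 (1985).

\bibitem{GMX} C.~Gao, C.~Miao and Y.~Xi, \emph{Refined $L^p$ restriction estimate for eigenfunctions on Riemannian surfaces}, arXiv:2411.01577.

\bibitem{Gowers} W.~T.~Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput. 17 (2008).

\bibitem{GHI} L.~Guth, J.~Hickman and M.~Iliopoulou, \emph{Sharp estimates for oscillatory integral operators via polynomial partitioning}, Acta Math. 223 (2019).

\bibitem{GIOW} L.~Guth, A.~Iosevich, Y.~Ou and H.~Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. 219 (2020).

\bibitem{KT} N.~H.~Katz and T.~Tao, \emph{Some connections between Falconer's distance set conjecture and sets of Furstenburg type}, New York J. Math. 7 (2001).

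\bibitem{LS} E.~Lindenstrauss and N.~de Saxc\'e, \emph{Hausdorff dimension and subgroups of $\mathrm{SU}(2)$}, Israel J. Math. 209 (2015).

\bibitem{LV} E.~Lindenstrauss and P.~P.~Varj\'u, \emph{Random walks in the group of Euclidean isometries and self-similar measures}, Duke Math. J. 165 (2016).

\bibitem{NP} N.~Nikolov and L.~Pyber, \emph{Product decompositions of quasirandom groups and a Jordan type theorem}, J. Eur. Math. Soc. 13 (2011).

\bibitem{OpenAI} OpenAI, \emph{The Falconer distance conjecture in all dimensions}, preprint, 2026, github.com/openai/math.

\bibitem{Saxce13} N.~de Saxc\'e, \emph{Trou dimensionnel dans les groupes de Lie compacts semisimples via les s\'eries de Fourier}, J. Anal. Math. 120 (2013).

\bibitem{Saxce17} N.~de Saxc\'e, \emph{Borelian subgroups of simple Lie groups}, Duke Math. J. 166 (2017).

\bibitem{Sogge} C.~D.~Sogge, \emph{Fourier integrals in classical analysis}, 2nd ed., Cambridge University Press, 2017.

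\bibitem{Wolff} T.~Wolff, \emph{Decay of circular means of Fourier transforms of measures}, Int. Math. Res. Not. (1999), no.~10.

\end{thebibliography}

\end{document}
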